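# Kesten's theorem without irreducibility, and the tails of triangular stochastic recurrences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the coordinates of the stationary solution of $X\overset d=AX+B$ have regularly varying tails for nonnegative matrices $A$, with no irreducibility assumption. This proves a conjecture of Matsui and Świątkowski. For triangular matrices of any size we determine the order of the slowly varying factor. It is a product of powers of iterated logarithms, and iterated logarithms of every depth occur. We also prove regular variation for real matrices under a continuity condition that holds for all Gaussian BEKK-ARCH models.

## 1. Introduction

Let $(A_n,B_n)$ be i.i.d. copies of $(A,B)$, a random $d\times d$ matrix and a random column vector. Put
$$\Pi_n=A_1\cdots A_n,\qquad X=\sum_{n\ge1}\Pi_{n-1}B_n,\qquad \kappa(s)=\lim_n(E\|\Pi_n\|^s)^{1/n}.$$
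Both $|v|$ and $\|M\|$ denote the sum of the absolute values of the entries. We always assume that, for some $\alpha>0$,

**(A)** $E\|A\|^\alpha+E|B|^\alpha<\infty$, and $\kappa(s)<1=\kappa(\alpha)$ for $0<s<\alpha$.

Then $X$ is the stationary solution of $X\overset d=AX+B$. We study the tail of $uX$ for a row vector $u\neq0$.

### Previous results

Kesten [12] proved $P(uX>x)\sim Cx^{-\alpha}$ for nonnegative matrices whose products can be strictly positive. Goldie [10] gave the implicit renewal proof for $d=1$. The extensions to real matrices [1, 2, 11] assume irreducibility, or that $A$ is a similarity. For general affine maps there are coarse polynomial bounds [13]. Diagonal matrices are treated in [4, 7, 16].

For upper triangular matrices, define $\alpha_j$ by $E|A_{jj}|^{\alpha_j}=1$.

- For $d=2$ the problem is solved in [5, 6, 8], also with signed entries. If $\alpha_1=\alpha_2=\alpha$, a factor $(\log x)^\beta$ appears, with $\beta\in\{1,\alpha,\alpha/2\}$.
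- For general $d$, nonnegative entries and *pairwise distinct* $\alpha_j$, Matsui and Świątkowski [15] proved $P(X_i>x)\sim C_ix^{-\tilde\alpha_i}$. Here $\tilde\alpha_i$ is the least $\alpha_j$ among the coordinates on which $X_i$ depends.
- When the $\alpha_j$ may coincide, the best result I know is the bound $cx^{-\tilde\alpha_i}\le P(X_i>x)\le Cx^{-\tilde\alpha_i}(\log x)^{\beta_i}$ reported in [5, §1].

Matsui and Świątkowski [15, §1.2] conjectured that in general $P(X_i>x)\sim Cx^{-\tilde\alpha_i}\ell_i(x)$ with $\ell_i$ slowly varying. They added that "to get optimal $\ell_i$'s would be a real future challenge".

### Nonnegative matrices

Let $A,B,u\ge0$. Write $i\to j$ if $P(A_{ij}>0)>0$. A *class* is a strongly connected component of this graph. For a set $J$ of indices, $A^J$ is the principal submatrix and $\Pi^J_n=A_1^J\cdots A^J_n$. A class $\mathcal C$ is *critical* if $\kappa(\alpha)=1$ for $A^{\mathcal C}$. We use three conditions.

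**(K1)** Every index is reachable from the support of $u$, and leads to some $j$ with $P(B_j>0)>0$.

**(K2)** For each critical class, $E\|A^{\mathcal C}\|^\alpha\log^+\|A^{\mathcal C}\|<\infty$, and the semigroup generated by the support of $A^{\mathcal C}$ contains strictly positive matrices.

**(K3)** For each critical class, the logarithms of the Perron roots of these positive matrices generate a dense subgroup of $\mathbb R$.

Condition (K1) is a normalization, since the other indices can be deleted without changing $uX$. Conditions (K2) and (K3) are Kesten's, imposed only on the critical diagonal blocks.

**Theorem 1.** *Under (A) and (K1)–(K3), $P(uX>x)=x^{-\alpha}\ell(x)$ with $\ell$ slowly varying.*

**Corollary (the Matsui–Świątkowski conjecture).** *Let $A\ge0$ be upper triangular and $B\ge0$. For all $j,l$ assume:*

- *$EA_{jj}^{\alpha_j}=1$ with $\alpha_j>0$, and $EA_{jj}^{\alpha_j}\log^+A_{jj}<\infty$;*
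- *$EA_{jl}^{\alpha_j}<\infty$ and $0<EB_j^{\alpha_j}<\infty$;*
- *the law of $\log A_{jj}$ given $A_{jj}>0$ is nonarithmetic.*

*Then $x^{\tilde\alpha_i}P(X_i>x)$ is slowly varying for every $i$.*

These are the hypotheses of [15] with distinctness removed. To deduce the corollary, keep the indices reachable from $i$ and apply Theorem 1 with $u=e_i$ and $\alpha=\tilde\alpha_i$.

### The slowly varying factor

Let $a_1,\dots,a_k$ be positive random variables with all positive and negative moments, and with $\max_jEa_j^\alpha=1$. Call $j$ *critical* if $Ea_j^\alpha=1$. Write $a_i\equiv a_j$ for almost sure equality. We define a function $L(n)$, $n\ge1$, recursively. In this definition $\log$ means $\max(1,\log)$.

**If $\alpha\ge1$**, give a pair $i<j$ of critical indices the weight $w(i,j)=\alpha$ if $a_i\equiv a_j$, and $w(i,j)=1$ otherwise. Put $L(n)=n^\beta$, where $\beta$ is the maximum of $\sum_tw(j_{t-1},j_t)$ over increasing sequences $j_0<\dots<j_r$ of critical indices.

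**If $\alpha<1$**, call a pair $i<j$ of consecutive critical indices a *link*. Then $L(n)$ is a product with one factor per link. The factor is $n$ if $a_i\not\equiv a_j$. If $a_i\equiv a_j$, it is $\sigma(n)^\alpha$, where
$$\gamma=\sup\{p>0:\ E[a_i^{\alpha-p}a_l^{p}]<1\text{ for all }i<l<j\}\in(\alpha,\infty],$$
$$\sigma(n)=\begin{cases}n,&\gamma>1,\\ n\log n\;L'(\log n),&\gamma=1,\\ \big(nL'(\log n)\big)^{1/\gamma},&\gamma<1.\end{cases}$$
Here $L'$ is the function attached to the shorter sequence $(a_l/a_i)_{i<l<j}$, under the law $a_i^\alpha\,dP$, with exponent $\gamma$ in place of $\alpha$.

Thus $L(n)$ is a product of nonnegative powers of $n,\log n,\log\log n,\dots$

For upper triangular $A$, a *path* is a sequence $\pi=(1=i_1<\dots<i_k)$ with $i_r\to i_{r+1}$ and $P(B_{i_k}>0)>0$. If it contains a critical index, let $L_\pi$ be the function attached to $(A_{i_1i_1},\dots,A_{i_ki_k})$.

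**Theorem 2.** *Let $A\ge0$ be upper triangular and $B\ge0$. Assume (A), and (K1) with $u=e_1$. Suppose that $A_{jj}>0$ a.s. and that $A_{jl}$, $B_j$, $1/A_{jj}$ have moments of all orders.*

*(a) As $x\to\infty$,*
$$P(X_1>x)\asymp x^{-\alpha}\max_\pi L_\pi(\log x).$$

*(b) Suppose also that (K3) holds and that no two critical diagonal entries are a.s. equal. Let $m$ be the largest number of critical indices on a path. Then $P(X_1>x)\sim Cx^{-\alpha}(\log x)^{m-1}$ with $0<C<\infty$.*

**Example.** Let $r_1,\dots,r_{k+1}$ be independent nondegenerate lognormal variables with $Er_j^{\gamma_j}=1$, where $\alpha=\gamma_1<\dots<\gamma_{k+1}<1$. Put $c_j=r_1\cdots r_j$. Let $A$ be bidiagonal, with diagonal $(c_1,\dots,c_k,c_{k+1},c_k,\dots,c_1)$ and ones above it, and let $B=(1,\dots,1)^\top$. Then
$$P(X_1>x)\asymp x^{-\alpha}(\log x)^{\alpha/\gamma_2}(\log\log x)^{\alpha/\gamma_3}\cdots(\log^{\circ k}x)^{\alpha/\gamma_{k+1}}.$$
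Taking instead $k=1$ and $\alpha<\gamma_2=1$ gives a $3\times3$ example with tail $\asymp x^{-\alpha}(\log x\,\log\log x)^\alpha$. So the correction need not be a power of $\log x$.

### Real matrices

Call the system *minimal* if $X$ is not concentrated on an affine hyperplane, and no proper subspace containing $u$ is a.s. invariant under $y\mapsto yA$. Unless $uX$ is constant, minimality is achieved by restricting to the affine span of $X$ and passing to a quotient.

**Theorem 3.** *Let $(u,A,B)$ be real and minimal. Assume (A), and $E\|A\|^{\alpha+\delta}+E|B|^{\alpha+\delta}<\infty$ for some $\delta>0$. Suppose that for some $q\ge1$ the law of $t\Pi_q$ tends to that of $\Pi_q$ in total variation as $t\to1$. Then $x^\alpha P(|uX|>x)$ is slowly varying.*

**Corollary.** *For a Gaussian BEKK-ARCH process of any order with negative top Lyapunov exponent, every coordinate either has all moments or has a regularly varying tail.*

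This was known under structural assumptions on the coefficient matrices [14, 17].

### Method and scope

The starting point is the idea of Damek and Mentemeier [7] for diagonal matrices. The joint moment function $E[a^{\theta_1}b^{\theta_2}]$ of two different multipliers is below $1$ between its marginal roots. This gives mixed moment bounds that can be fed into implicit renewal theory. Other points where it equals $1$ give hidden tail indices, through a change of measure.

In a triangular system these hidden quantities show up in the *marginal* tail. The number $\gamma$ above is such a hidden index, and the mixed moments drive Sections 4 and 5. From [7] we also take a Bonferroni argument on a sparse grid, and the identification of subsequential limits by a Choquet–Deny argument. Harmonic functions of row vectors go back to [12].

Theorem 2(a) gives the order of the tail only. I do not prove convergence of the ratio when two critical entries coincide. Real matrices without the continuity condition of Theorem 3 are not treated.

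**Conventions.** The letters $c,C$ denote positive constants, and $\rho$ a constant in $(0,1)$. We write
$$X=X_{\le n}+\Pi_nX^{(n)},$$
where $X_{\le n}$ is the $n$th partial sum and $X^{(n)}$ is a copy of $X$ independent of the first $n$ steps. We use three standard facts.

- $E\|\Pi_n\|^s\ge\kappa(s)^n$.
- If $\kappa(s)<1$ and $E|B|^s<\infty$, then $E\|\Pi_n\|^s\le C\rho^n$ and $E|X|^s<\infty$.
- For block triangular $A$ with $E\|A\|^s<\infty$, $\kappa(s)$ is the maximum over the diagonal blocks. Indeed, each block of $\Pi_n$ is a sum of polynomially many products with fewer than $d$ off-diagonal factors.

## 2. A priori bounds

In Sections 2–5 all matrices and vectors are nonnegative. Fix $0<s<\min(1,\alpha)$. A function of row vectors is *harmonic* if $h(y)=Eh(yA)$, and *homogeneous* if $h(ty)=t^\alpha h(y)$.

**Lemma 4.** *Suppose $E\|A\|^\alpha<\infty$ and (K2) holds.*

*(i) For a critical class, $1\le E\|\Pi_n^{\mathcal C}\|^\alpha\le C$.*

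*(ii) Suppose $\sup_nE\|\Pi_n\|^\alpha<\infty$ and every index leads to a critical class. Then there is a continuous homogeneous harmonic function $h$ on $\mathbb R^d_+$ with $h(y)\asymp|y|^\alpha$.*

*Proof.* (i) This is the usual quasi-multiplicativity argument (cf. [9]). By (K2) there are $q$ and $\varepsilon\in(0,1/d]$ such that
$$P(\text{all entries of }\Pi_q^{\mathcal C}\text{ are}\ge\varepsilon)\ge\varepsilon.\tag{1}$$
So $v_n=E\|\Pi_n^{\mathcal C}\|^\alpha$ satisfies $v_{n+q+m}\ge\varepsilon^{1+\alpha}v_nv_m$. Iterating and using $v_k^{1/k}\to1$ gives $\varepsilon^{1+\alpha}v_n\le1$.

(ii) The functions $N^{-1}\sum_{n<N}E|y\Pi_n|^\alpha$ are locally equicontinuous and at most $C|y|^\alpha$. Any subsequential limit is homogeneous and harmonic. For the lower bound, follow the graph from $i$ to a critical class, and use (1) and then (i). This gives $E|e_i\Pi_n|^\alpha\ge c$ for large $n$. Finally, $|y\Pi_n|\ge y_i|e_i\Pi_n|$. ∎

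**Proposition 5.** *Assume (A), (K1), (K2), and put $F(x)=P(|X|>x)$. For $x\ge1$ and $t>0$,*
$$F(x)\ge cx^{-\alpha},\qquad F(x/t)\le C(t^s+t^\alpha)F(x),\qquad P(uX>x)\asymp F(x).\tag{2}$$

*Proof.* **Step 1: critical classes.** Fix a critical class $\mathcal C$, and take $h$ from Lemma 4 for $A^{\mathcal C}$. Put $y_n=(1,\dots,1)\Pi_n^{\mathcal C}$ and $\tau=\tau_t=\inf\{n\ge0:|y_n|>t\}$.

The sequence $h(y_n)$ is a martingale, and $E[h(y_n);\tau>n]\le Ct^{\alpha-s}E|y_n|^s\to0$. Optional stopping gives
$$E[|y_\tau|^\alpha;\tau<\infty]\asymp1\quad\text{uniformly in }t>0.\tag{3}$$
By the strong Markov property,
$$\sum_nP(|y_n|>t)\le t^{-s}E[|y_\tau|^s;\tau<\infty]\sum_kE\|\Pi_k^{\mathcal C}\|^s\le Ct^{-\alpha}.$$
Hence $\sum_nE[|y_n|^\alpha;\,t/r<|y_n|\le t]\le C(1+\log r)$ for $r\ge1$. For $t\ge d$ and $R\ge1$, conditioning on the step at which $t$ is crossed gives
$$E[|y_\tau|^\alpha;\tau<\infty,\ |y_\tau|>Rt]\le CE\big[\|A^{\mathcal C}\|^\alpha(1+\log\|A^{\mathcal C}\|);\ \|A^{\mathcal C}\|>R\big].$$
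This is small for large $R$. So (3) yields $P(\tau_t<\infty)\ge ct^{-\alpha}$.

We have $X_{\mathcal C}\ge\Pi^{\mathcal C}_nX^{(n)}_{\mathcal C}$ for every $n$. Take $n=\tau_{t/\varepsilon}+q$ and use (1). For $t\ge1$ and $x>0$ we get
$$P(|X_{\mathcal C}|>tx)\ge ct^{-\alpha}P(|X_{\mathcal C}|>x).$$
Let $G(x)$ be the sum of $P(|X_{\mathcal C}|>x)$ over the critical classes. By (K1), $G$ is not identically zero. Therefore
$$G(x/t)\le C(1+t^\alpha)G(x)\quad(t,x>0),\qquad dF(x)\ge G(x)\ge cx^{-\alpha}\quad(x\ge1).\tag{4}$$

**Step 2: an upper bound.** Put $F^*(x)=x^{-\alpha}\sup_{z\le x}z^\alpha F(z)$. We claim that for $x\ge1$,
$$F(x/t)\le C(t^s+t^\alpha)F^*(x).\tag{5}$$
For $t\ge1$ this is clear. For $t<1$ it suffices to show that $T(x):=E[|X|^s;|X|>x]\le Cx^sF^*(x)$.

Fix $n$ with $E\|\Pi_n\|^s\le\frac12$, and put $Z=\|\Pi_n\||X^{(n)}|+|X_{\le n}|\ge|X|$. Then
$$E[Z^s;|X^{(n)}|>x]\le\tfrac12T(x)+CF(x).$$
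Also $P(z<|X|\le x)\le(x/z)^\alpha F^*(x)$ for all $z>0$. With (A) and (4) this gives $P(Z>z,|X^{(n)}|\le x)\le C(x/z)^\alpha F^*(x)$. Hence
$$E[Z^s;Z>x,\ |X^{(n)}|\le x]\le Cx^sF^*(x).$$
Adding the two bounds proves the claim, since $T(x)<\infty$.

**Step 3: $F^*\le CF$.** Let $N$ be the union of the noncritical classes and $N'$ its complement. Iterating the equation for $X_N$ gives
$$|X|\le\|\Pi^N_n\||X^{(n)}|+|X_{N'}|+\sum_{k=1}^n\|\Pi^N_{k-1}\|\big(\|A_k\||X^{(k)}_{N'}|+|B_k|\big).$$
We have $E\|\Pi_n^N\|^\alpha\to0$. By (5), for a large fixed $n$ the first term exceeds $x/2$ with probability at most $\frac12F^*(x)$. By (4), the rest exceeds $x/2$ with probability at most $CG(x)$. So $F\le\frac12F^*+CG$ on $[1,\infty)$.

Multiply by $x^\alpha$, take running suprema and use (4). This gives $F^*\le CG\le CF$, and the second bound in (2) follows from (5).

Finally, by (K1), for each $j$ there is $n$ with $P((u\Pi_n)_j>0)>0$. Since $uX\ge(u\Pi_n)_jX_j^{(n)}$, we get $P(uX>x)\ge cF(Cx)\ge cF(x)$. Conversely, $P(uX>x)\le F(x/|u|)\le CF(x)$. ∎

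## 3. Proof of Theorem 1

Call a measure $\Lambda$ on $\mathbb R_+^d\setminus\{0\}$ *admissible* if
$$\Lambda(|v|>r)\le C(r^{-s}+r^{-\alpha})\qquad\text{and}\qquad\int f\,d\Lambda=E\int f(Av)\,\Lambda(dv)$$
for all $r>0$ and all Borel $f\ge0$ with $f(0)=0$.

**Proposition 6.** *Suppose that $E\|A\|^\alpha<\infty$, $\kappa(s)<1$, $\kappa(\alpha)\le1$, and that (K2) and (K3) hold. If $\Lambda$ is admissible, then $\Lambda(yv>r)=r^{-\alpha}\Lambda(yv>1)$ for all $y\ge0$ and $r>0$.*

*Proof.* We use induction on $d$. The hypotheses pass to $A^J$ whenever $J$ is a union of classes. Call $S$ *closed* if $i\in S$ and $i\to j$ imply $j\in S$. For closed $S$, the image of $\Lambda$ under $v\mapsto v_S$, with the origin removed, is admissible for $A^S$.

**Step 1: two reductions.** Let $J=\{j:\sup_nE|\Pi_ne_j|^\alpha<\infty\}$. By Lemma 4(i), $J$ contains every class that is reachable from no other class, so $J\neq\emptyset$. Since $|\Pi_{n+1}e_j|\ge(A_{n+1})_{ij}|\Pi_ne_i|$, the complement of $J$ is closed.

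For $j\notin J$, induction gives $\Lambda(v_j>r)=c_jr^{-\alpha}$. Then for all $n$,
$$\Lambda(|v|>1)=E\Lambda(|\Pi_nv|>1)\ge c_jE|\Pi_ne_j|^\alpha.$$
So $c_j=0$ and $\Lambda$ lives on $\mathbb R^J_+$. We may therefore assume $\sup_nE\|\Pi_n\|^\alpha<\infty$.

Next, let $S$ be the closed set of indices that lead to no critical class. Then
$$\Lambda(|v_S|>r)\le C_rE(\|\Pi_n^S\|^s+\|\Pi^S_n\|^\alpha)\to0.$$
So we may delete $S$. If nothing remains, then $\Lambda=0$. Otherwise Lemma 4(ii) provides $h$.

**Step 2: a compact family.** Let $\psi\ge0$ be bounded, Lipschitz and zero on $[0,1]$. The function $H(y)=\int\psi(yv)\Lambda(dv)$ is harmonic. With $\theta=s/2$ and $R=|y|+|y'|$,
$$|H(y)-H(y')|\le C|y-y'|^\theta\int_{|v|>1/R}|v|^\theta\,d\Lambda\le C|y-y'|^\theta(R^{s-\theta}+R^{\alpha-\theta}).$$
Apply this to $y\Pi_n$ and $y'\Pi_n$, take expectations, and let $n\to\infty$. We obtain
$$|H(y)-H(y')|\le C_0|y-y'|^\theta R^{\alpha-\theta}.\tag{6}$$
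Let $\mathcal H$ be the set of all harmonic functions that satisfy (6) and vanish at $0$. It is compact for locally uniform convergence, and invariant under $H\mapsto t^{-\alpha}H(t\,\cdot)$. It suffices to show that all its members are homogeneous, since we can then let $\psi\uparrow\mathbf 1_{(1,\infty)}$.

**Step 3: a maximum principle.** For $H\in\mathcal H$ and $y\ne0$ put
$$D_{H,y}(r)=\frac{e^{-\alpha r}H(e^ry)-H(y)}{h(y)},\qquad r\in\mathbb R.$$
These functions are continuous and uniformly bounded. By scaling and compactness, one of them, say $D$, has maximal norm in $L^2(e^{-|r|}dr)$. We must show $D=0$.

Harmonicity expresses $D_{H,y}$ as an average:
$$D_{H,y}=E\Big[\frac{h(yA)}{h(y)}D_{H,yA};\ yA\ne0\Big].$$
Let $\Gamma$ be the semigroup generated by the support of $A$. By strict convexity of the norm, and continuity,
$$D_{H,y}=D\ \Longrightarrow\ D_{H,yg}=D\quad\text{for all }g\in\Gamma\text{ with }yg\neq0.\tag{7}$$
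Hence
$$\mathcal K=\{0\}\cup\{y\ne0:\ D_{H,y}=D\text{ for some }H\in\mathcal H\}$$
is nonzero, topologically closed, and invariant under $\Gamma$ and positive scalars.

Suppose $y\in\mathcal K\setminus\{0\}$ and $yg=e^ay$ for some $g\in\Gamma$. Then (7) gives $D(r)=D(r+a)-D(a)$. Since $D$ is bounded, $D(a)=0$ and $a$ is a period of $D$. As $D(0)=0$, it remains to find such $a$ generating a dense group.

**Step 4: eigenvectors.** Let $S$ be a minimal closed set of indices with $\mathcal K'=\mathcal K\cap\mathbb R^S\neq\{0\}$. Let $\mathcal C\subset S$ be a class reachable from no other class in $S$. Then $S\setminus\mathcal C$ is closed. So minimality and compactness give $|y|\asymp|y_{\mathcal C}|$ on $\mathcal K'$.

Fix $y\in\mathcal K'\setminus\{0\}$. Then $|yg|\asymp|y_{\mathcal C}\,g^{\mathcal C}|$ for $g\in\Gamma$. Since $E|y\Pi_n|^\alpha\asymp h(y)$ for all $n$, the class $\mathcal C$ is critical.

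Take $g\in\Gamma$ with $g^{\mathcal C}$ strictly positive, and let $\lambda$ be the Perron root of $g^{\mathcal C}$. Then $|yg^n|\asymp\lambda^n$. Restrict $g$ to the indices at which some $yg^k$, $k\ge0$, is positive. By nonnegativity, the powers of $g/\lambda$ are bounded there. Its eigenvalues of modulus one are therefore semisimple. By Perron–Frobenius they are roots of unity of order at most $d$.

So $y(g/\lambda)^{n\,d!}$ converges to some $y'\in\mathcal K\setminus\{0\}$ with $y'g^{d!}=\lambda^{d!}y'$. Thus $d!\log\lambda$ is a period of $D$. By (K3) and continuity of the Perron root, these periods generate a dense group. ∎

*Proof of Theorem 1.* Put $\Lambda_x=P(X/x\in\cdot)/F(x)$. By (2), every sequence $x\to\infty$ has a subsequence along which $\Lambda_x\to\Lambda$, tested against bounded continuous functions vanishing near $0$. The limit satisfies the required growth bound.

Let $f$ be bounded, Lipschitz and zero on $\{|v|\le2r\}$. Then
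$$\int f\,d\Lambda_x=E\int f(Av+B/x)\,\Lambda_x(dv).$$
The event $|B|>rx$ contributes $o(1)$, because $P(|B|>rx)=o(x^{-\alpha})$. Off this event, the inner integral is bounded by $C(\|A\|^s+\|A\|^\alpha)$ and tends to $\int f(Av)\Lambda(dv)$. By dominated convergence, $\Lambda$ is admissible.

By Proposition 6, $\Lambda(uv=t)=0$ for $t>0$, and along the subsequence
$$P(uX>tx)/F(x)\to t^{-\alpha}\Lambda(uv>1).$$
This limit is positive by (2). Hence $P(uX>tx)/P(uX>x)\to t^{-\alpha}$. ∎

## 4. Proof of Theorem 2(a)

A *chain* is a random vector $(a_1,\dots,a_k;b_1,\dots,b_k)$ with $a_j>0$, $b_j\ge0$ and $P(b_j>0)>0$, such that $a_j^{\pm1}$ and $b_j$ have all moments. It defines the bidiagonal system $A_{jj}=a_j$, $A_{j,j+1}=b_j$, $B=b_ke_k$. Let $\mathbf Y$ be the solution and $Y$ its first coordinate. The chain has *index* $\alpha$ if this system satisfies (A).

Expanding the matrix products gives $X_1=\sum_\pi Y_\pi$, with one chain for each path. A path with no critical index gives a variable with a finite moment of order greater than $\alpha$. So it suffices to prove the following.

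**Proposition 7.** *For a chain of index $\alpha$, $P(Y>x)\asymp x^{-\alpha}L(\log x)$.*

We use induction on $k$, for all laws and all $\alpha$ simultaneously.

Append $a_{k+1}=1$ and regard $k+1$ as critical. Note that $a_j\not\equiv1$ for $j\le k$. Let $M_n=(M_n^{ij})$ be the product of $n$ independent copies of the bidiagonal matrix with diagonal $(a_1,\dots,a_{k+1})$ and superdiagonal $(b_1,\dots,b_k)$. The entries of the $t$th factor are written $a_j(t),b_j(t)$. Then $Y_{\le n}=M_n^{1,k+1}$.

For critical $i\le j$, let $L_{ij}$ be the function attached to $(a_i,\dots,a_j)$. The main step is
$$E(M_n^{ij})^\alpha\asymp L_{ij}(n)\qquad(n\to\infty).\tag{8}$$
The left side is nondecreasing in $n$, so it suffices to consider powers of $2$. We use two devices.

*Tilting.* For critical $i$, let $Q_i$ be the law under which the steps are i.i.d. with density $a_i^\alpha$. A tilde means that every entry of each step has been divided by $a_i$. Thus $E(M_n^{jl})^\alpha=E_{Q_i}(\tilde M_n^{jl})^\alpha$.

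*Trimming.* Let $i<j$ and $p>0$. Decompose according to the time of entering $j$, or of leaving $i$, and use subadditivity or Minkowski's inequality. This gives
$$\begin{aligned}Ea_j^p<1&\ \Longrightarrow\ E(M_n^{ij})^p\le C\max_{t\le n}E(M_t^{i,j-1})^p,\\ Ea_i^p<1&\ \Longrightarrow\ E(M_n^{ij})^p\le C\max_{t\le n}E(M_t^{i+1,j})^p.\end{aligned}\tag{9}$$
The same holds for $\tilde M$ under a tilted law.

### 4.1 One link with equal ends

**Lemma 8.** *Let $\alpha<1$, let $i<j$ be a link with $a_i\equiv a_j$, and put $Q=Q_i$. For $0<p<\min(\gamma,1)$ and large $n$,*
$$E_Q(\tilde M_n^{ij})^p\le C\sigma(n)^p,\qquad Q\big(\tilde M_{2n}^{ij}\ge c\sigma(n)\big)\ge c.$$

*Proof.* Under $Q$, consider the chain $(\tilde a_l;\tilde b_l)_{i<l<j}$. Let $\mathbf Z^{(t)}$ be its solution built from the steps after time $t$, and $Z^{(t)}$ the first coordinate. If $j=i+1$, put $Z^{(t)}=1$. Let $\xi_t=\tilde b_i(t)Z^{(t)}$ and $S_n=\xi_1+\dots+\xi_n$. Since $\tilde a_i=\tilde a_j=1$,
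$$\tilde M_n^{ij}=\sum_{t\le n}\tilde b_i(t)Z^{(t)}_{\le n-t}\le S_n,\qquad E_Q\big((S_n-\tilde M_{2n}^{ij})^+\big)^p\le Cn\rho^n.$$
So it suffices to prove both bounds for $S_n$. If $\gamma>1$, then $0<E_Q\xi_1<\infty$, and they follow from Jensen's inequality and the ergodic theorem.

Let $\gamma\le1$. The inner chain is shorter and has index $\gamma$. By induction and (2), each of the variables $W=Z^{(0)},|\mathbf Z^{(0)}|,\xi_1$ has tail $\asymp x^{-\gamma}L'(\log x)$. Write $\sigma=\sigma(n)$. Integrating the tail and using $\log\sigma\asymp\log n$, we get
$$E_Q\min(W/\sigma,1)\asymp1/n,\qquad E_Q\big[(W/\sigma)^p\min(W/\sigma,1)\big]\le C/n.\tag{10}$$
The upper bound follows:
$$E_QS_n^p\le\big(nE_Q\min(\xi_1,\sigma)\big)^p+nE_Q[\xi_1^p;\xi_1>\sigma]\le C\sigma^p.$$

For the lower bound put $\eta_t=\min(|\mathbf Z^{(t)}|/\sigma,1)$. Write $\mathbf Z^{(0)}=\mathbf Z^{(0)}_{\le r}+\Pi'_r\mathbf Z^{(r)}$, where $\Pi_r'$ is the matrix product of the inner chain. Independence, the inequality $\min(z,1)\le z^p$, and (10) give
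$$E_Q\eta_0\eta_r\le(E_Q\eta_0)^2+E_Q\|\Pi_r'\|^p\,E_Q\big[(|\mathbf Z^{(0)}|/\sigma)^p\eta_0\big]\le Cn^{-2}+C\rho^r/n.$$
Choose $\varepsilon>0$ with $Q(\tilde b_i>\varepsilon)>0$, and put
$$V=\sum_{t\le n}\mathbf 1\{\tilde b_i(t)>\varepsilon\}\min(Z^{(t)}/\sigma,1).$$
Then $E_QV\ge c$, $E_QV^2\le C$ and $S_n\ge\varepsilon\sigma V$. The Paley–Zygmund inequality completes the proof. ∎

### 4.2 The lower bound in (8)

Let $i=j_0<\dots<j_r=j$ be critical. By independence,
$$E(M^{ij}_{rn})^\alpha\ge\prod_tE(M_n^{j_{t-1}j_t})^\alpha.$$
So it suffices to obtain the factor belonging to a single pair $i<j$. Put $q=j-i$ and
$$T_t=a_i(1)\cdots a_i(t)\,b_i(t+1)\cdots b_{j-1}(t+q)\,a_j(t+q+1)\cdots a_j(n),\qquad0\le t\le n-q.$$
Then $M_n^{ij}\ge\sum_tT_t$, and $ET_t^\alpha=c_0>0$ does not depend on $t$ or $n$.

If $a_i\not\equiv a_j$, the Cauchy–Schwarz inequality is strict:
$$\phi:=E(a_ia_j)^{\alpha/2}<1.\tag{11}$$
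Hence $E(T_tT_{t'})^{\alpha/2}\le C\phi^{t'-t}$ for $t'\ge t+q$. Apply the inequality
$$\max_tz_t\ge\sum_tz_t-\sum_{t<t'}\sqrt{z_tz_{t'}}$$
to $z_t=T_t^\alpha$, with $t$ restricted to multiples of a large fixed integer. This gives $E(M_n^{ij})^\alpha\ge cn$.

If $a_i\equiv a_j$ and $\alpha\ge1$, then $E(M_n^{ij})^\alpha\ge(\sum_tE_{Q_i}\tilde T_t)^\alpha\ge cn^\alpha$. If $a_i\equiv a_j$ and $\alpha<1$, only links are needed, and Lemma 8 applies.

### 4.3 The upper bound for $\alpha<1$

First suppose that all critical entries between $i$ and $j$ are a.s. equal. Let $\Sigma(n)$ be the product of the $\sigma(n)$ over the links. Let $\bar\gamma$ be the minimum of $1$ and their exponents $\gamma$. We claim that
$$\nu_n^{ij}:=E_{Q_i}(\tilde M_n^{ij})^p\le C\Sigma(n)^p\qquad(0<p<\bar\gamma).$$
By Jensen's inequality we may take $p$ close to $\bar\gamma$. For one link the claim is Lemma 8. For two or more links, subadditivity, (9) and induction on the number of links give
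$$\nu^{ij}_{2n}\le2\nu^{ij}_n+\sum_{i<l<j}\nu_n^{il}\nu_n^{lj}\le2\nu_n^{ij}+C\Sigma(n)^p.$$
The function $\Sigma^p$ is regularly varying with index at least $p(1/\bar\gamma+1)>1$. Iterating proves the claim. Taking $p=\alpha$ gives the upper bound in this case.

Otherwise there is a link $l<l'$ with $a_l\not\equiv a_{l'}$. Decompose according to the time of the step from $l$ to $l+1$. Subadditivity, (9) and induction give
$$E(M_n^{ij})^\alpha\le CnL_{il}(n)L_{l'j}(n)=CL_{ij}(n).$$

### 4.4 The upper bound for $\alpha\ge1$

Write $L_{ij}(n)=n^{\beta_{ij}}$ and use induction on $j-i$. Let $\beta'$ be the maximum of $\beta_{il}+\beta_{lj}$ over critical $l$ with $i<l<j$, or $0$ if there are none. With $w=w(i,j)$ we have $\beta_{ij}=\max(w,\beta')$.

Put $x_n=\|M_n^{ij}\|_{L^\alpha}$. Write $M_{2n}=M_nM_n'$, so that
$$M_{2n}^{ij}=U+V+\sum_{i<l<j}M_n^{il}(M_n')^{lj},\qquad U=M_n^{ii}(M_n')^{ij},\quad V=M_n^{ij}(M_n')^{jj}.$$
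By (9) and induction, the last sum has $L^\alpha$ norm at most $Cn^{\beta'/\alpha}$. We claim that
$$x_{2n}\le2^{w/\alpha}x_n+Cn^{\beta'/\alpha}.\tag{12}$$
If $a_i\equiv a_j$, this is Minkowski's inequality. Otherwise write $U+V=\max(U,V)+\min(U,V)$. We have $E\max(U,V)^\alpha\le2x_n^\alpha$ and
$$E\min(U,V)^\alpha\le E(M_n^{ii}M_n^{ij})^{\alpha/2}\;E(M_n^{ij}M_n^{jj})^{\alpha/2}.$$
The first factor equals $E_{Q_i}(\tilde M_n^{ij})^{\alpha/2}$. By (11), $E_{Q_i}\tilde a_j^{\alpha/2}<1$, so (9) removes the index $j$. This factor is therefore at most
$$C\max_{t\le n}\big(E(M_t^{i,j-1})^\alpha\big)^{1/2}\le Cn^{\beta'/2}.$$
The second factor is bounded in the same way under $Q_j$. This proves (12).

If $w\ne\beta'$, then (12) gives $x_n\le Cn^{\beta_{ij}/\alpha}$.

If $w=\beta'$, then $w$ is a sum of at least two numbers from $\{1,\alpha\}$. This forces $w=\alpha$ to be an integer, and (12) gives $x_n\le Cn\log n$. Now $x_n^\alpha$ is an entry of $(EM_1^{\otimes\alpha})^n$. The matrix $EM_1^{\otimes\alpha}$ is triangular, with diagonal entries in $[0,1]$ by Hölder's inequality. So $x_n^\alpha$ is a polynomial in $n$ plus $o(1)$. Being $O(n^\alpha\log^\alpha n)$, it is $O(n^\alpha)$. This completes the proof of (8).

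### 4.5 From moments to tails

Let $i$ be the first critical index. Since $a_{k+1}$ differs from all other entries, $L_{i,k+1}(n)=nL(n)$. Hence
$$EY_{\le n}^\alpha\asymp nL(n).$$
Here the upper bound uses (8) and (9). For the lower bound, move from $1$ to $i$ in the first $i-1$ steps and use (8).

Put $\ell(x)=x^\alpha P(Y>x)$ and $I(x)=E\min(Y,x)^\alpha=\alpha\int_0^x\ell(z)\,dz/z$. We have $E(Y-Y_{\le n})^s\le C\rho^n$ and $EY_{\le n}^{\alpha+1}\le C^n$. Therefore
$$EY_{\le n}^\alpha-C^n/x\ \le\ I(x)\ \le\ C\big(EY_{\le n}^\alpha+x^{\alpha-s}\rho^n\big).$$
Take $n$ to be a small multiple of $\log x$ on the left and a large multiple on the right. This gives $I(x)\asymp\log x\,L(\log x)$.

By (2), $\ell(z)\le C\ell(x)$ for $z\le x$ and $x\ge1$. Hence
$$I(x)-1\le C\ell(x)\log x\le C'I(x^2).$$
So $\ell(x)\asymp L(\log x)$. This proves Proposition 7 and Theorem 2(a). ∎

## 5. Proof of Theorem 2(b)

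Write $a_j=A_{jj}$. Let $m_j$ be the largest number of critical indices on a path starting at $j$, and put $f_m(x)=x^{-\alpha}(\log x)^{m-1}$. By part (a), $P(X_j>x)\asymp f_{m_j}(x)$ if $m_j\ge1$. If $m_j=0$, then $X_j$ has a finite moment of order greater than $\alpha$.

We prove the following by induction on $m=1,\dots,m_1$:

$(\mathrm C_m)$ For every $y\ge0$ supported on $\{j:m_j\le m\}$, the ratio $P(yX>x)/f_m(x)$ converges.

**Step 1: $y=e_i$, with $i$ critical and $m_i=m$.** For this step adjoin a coordinate $X_{d+1}=1$, with $A_{j,d+1}=B_j$ and $a_{d+1}=1$. Then $X=\Pi_nX^{(n)}$. Let $S$ be the set of indices $j\neq i$ reachable from $i$, including $d+1$. Write
$$X_i=U+V,\qquad U=(\Pi_n)_{ii}X_i^{(n)},\qquad V=\sum_{j\in S}(\Pi_n)_{ij}X^{(n)}_j.$$
Fix $0<\theta<\min(1,\alpha/2)$. By the strict Hölder inequality, $E[a_i^{\alpha-\theta}a_j^\theta]<1$ for $j\in S$. Tilting by $a_i^\alpha$, and decomposing according to the time of leaving $i$, gives
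$$E\big[(\Pi_n)_{ii}^{\alpha-\theta}\|\Pi_n^S\|^\theta\big]\le C\rho^n,\qquad\sup_nE\big[(\Pi_n)_{ii}^{\alpha-\theta}(\Pi_n)_{ij}^\theta\big]<\infty\quad(j\in S).\tag{13}$$

*Mixed moments.* Put $p=\alpha-1/\log x$ and $W_p=E[X_i^{p-\theta}|X_S|^\theta]$, which is finite. By part (a), $E|X_S|^p\le C(\log x)^{m-1}$. From $X_i=U+V$ we get
$$W_p\le2^\alpha E\big[(\Pi_n)_{ii}^{p-\theta}\|\Pi_n^S\|^\theta\big]W_p+C_nE|X_S|^p.$$
By (13), for a suitable fixed $n$ and large $x$, the coefficient of $W_p$ on the right is below $\frac12$. So $W_p\le C(\log x)^{m-1}$. Using (13) again, for every $n$,
$$\limsup_{x\to\infty}\,(\log x)^{1-m}E[U^{p-\theta}V^\theta]\le C,\quad\text{with $C$ independent of }n.\tag{14}$$

*Implicit renewal.* Put $g(z)=\min(z,x)^\alpha$. For each $\varepsilon>0$,
$$|g(U+V)-g(U)-g(V)|\le\varepsilon g(V)+C_\varepsilon U^{p-\theta}V^\theta.\tag{15}$$
To see this, we may replace $U,V$ by their minima with $x$. The left side is then at most
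$$C\max(U,V)^{\alpha-\theta}\min(U,V)^\theta\le\varepsilon V^\alpha+C_\varepsilon U^{\alpha-\theta}V^\theta,$$
and $U^{\alpha-p}\le x^{\alpha-p}=e$.

The function $\ell(x)=x^\alpha P(X_i>x)$ is slowly varying by Theorem 1. Put $a=(\Pi_n)_{ii}$ and $\mu_i=E[a_i^\alpha\log a_i]>0$. By (2) and dominated convergence,
$$Eg(X_i)-Eg(U)=\alpha E\Big[a^\alpha\int_{x/a}^x\ell(z)\frac{dz}z\Big]\sim\alpha n\mu_i\,\ell(x).$$

Moreover, $(\log x)^{1-m}Eg(V)$ has a finite limit $c_n$. For $m=1$ this holds because $EV^\alpha<\infty$. For $m\ge2$, condition on the first $n$ steps and use $(\mathrm C_{m-1})$ to see that $P(V>z)/f_{m-1}(z)$ converges. Dominated convergence applies because $P(t|X_S|>z)\le C(1+t^\alpha)f_{m-1}(z)$ for $z\ge e$.

Now (14) and (15) give
$$\limsup_{x\to\infty}\big|\alpha n\mu_i\,\ell(x)(\log x)^{1-m}-c_n\big|\le\varepsilon c_n+C'_\varepsilon.$$
With $\varepsilon=\frac12$ and part (a), this shows $c_n\le Cn$. So the upper and lower limits of $\ell(x)(\log x)^{1-m}$ differ by at most $C(\varepsilon+C'_\varepsilon/n)$. Let $n\to\infty$ and then $\varepsilon\to0$.

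**Step 2: general $y$.** Restrict the original system to the closed set $\{j:m_j\le m\}$. Let $\Lambda,\Lambda'$ be two subsequential limits of $P(X/x\in\cdot)/f_m(x)$. By Section 3 they are admissible. By part (a) they live on the coordinates $J=\{j:m_j=m\}$.

The functions $H(y)=\Lambda(yv>1)$ and $H'(y)=\Lambda'(yv>1)$ on $\mathbb R_+^J$ are harmonic for $A^J$. By Proposition 6 they are homogeneous and continuous. By part (a), $H(e_j)>0$ for $j\in J$. So $H(y)\asymp|y|^\alpha$, and $E|y\Pi_n^J|^\alpha$ is bounded in $n$.

Let $\mathcal P$ be $J\times J$ with the pairs $(j,j)$, $j$ critical, removed. Put
$$R(y)=\sum_{(j,l)\in\mathcal P}(y_jy_l)^{\alpha/2}.$$
This vanishes only on the critical axes, where $H=H'$ by Step 1. By compactness,
$$|H(y)-H'(y)|\le\varepsilon|y|^\alpha+C_\varepsilon R(y).$$
A critical index in $J$ leads to no other index in $J$. So the products $(y\Pi^J_n)_j(y\Pi^J_n)_l$, $(j,l)\in\mathcal P$, evolve by the principal submatrix of $A^J\otimes A^J$ on $\mathcal P$. This submatrix is triangular, and its diagonal entries satisfy $E(a_ja_l)^{\alpha/2}<1$. Hence $ER(y\Pi_n^J)\to0$.

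By harmonicity, $|H(y)-H'(y)|\le C\varepsilon|y|^\alpha$ for every $\varepsilon>0$. So $H=H'$, which proves $(\mathrm C_m)$. The limit for $X_1$ is positive by part (a). ∎

## 6. Proof of Theorem 3

Put $f(x)=P(|uX|>x)$.

**Step 1: $f(x)\ge x^{-\alpha-o(1)}$.** Put $A$ in block triangular form with irreducible diagonal blocks. Some block $\bar A$ has $\bar\kappa(\alpha)=1$. By log-convexity, $\bar\kappa>1$ on $(\alpha,\alpha+\delta]$. Let $\bar\Pi_n$ be its products, and put $\chi(x)=P(\sup_n\|\bar\Pi_n\|>x)$.

By irreducibility, for $M,M'\neq0$ there is $k\le d$ with $P(M\bar\Pi_kM'\ne0)>0$. By compactness,
$$\sum_{k=0}^dP\big(\|M\bar\Pi_kM'\|>c\|M\|\|M'\|\big)\ge c.$$
For each $k$, take for $M'$ the first product starting after time $k$ whose norm exceeds $z$. It is independent of $\bar\Pi_k$, and its law does not depend on $k$. We obtain
$$P\big(\sup_n\|M\bar\Pi_n\|>c\|M\|z\big)\ge c\chi(z).\tag{16}$$
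The strong Markov property then gives $\chi(cxz)\ge c\chi(x)\chi(z)$.

For small $\eta>0$ we have $E\sup_n\|\bar\Pi_n\|^{\alpha+\eta/2}=\infty$. So $\chi(z)\ge z^{-\alpha-\eta}$ for arbitrarily large $z$. Iterating with such a $z$ gives $\chi(x)\ge x^{-\alpha-o(1)}$.

By minimality, the proof of (16) also applies with $u$ and $A$ in place of $M$ and $\bar A$. Hence $P(\sup_n|u\Pi_n|>x)\ge x^{-\alpha-o(1)}$.

Since $X$ is not concentrated on a hyperplane, $P(|b+yX|>c)\ge c$ uniformly in $b\in\mathbb R$ and $|y|=1$. Apply this to $uX=uX_{\le n}+u\Pi_nX^{(n)}$ at the first $n$ with $|u\Pi_n|>x$. This completes Step 1.

**Step 2: a ratio limit.** We use the binomial shift familiar from ratio limit theorems [3]. Grouping the steps in blocks of length $q$, we may assume $q=1$.

Let $n=\lfloor c_0\log x\rfloor$, with $c_0$ so small that $E|X_{\le n}|^{\alpha+\delta}\le x^{\delta/2}$. Put $f_n(z)=P(|u\Pi_nX^{(n)}|>z)$. Below, $z$ is a fixed positive multiple of $x$. For fixed $\lambda>1$, Markov's inequality gives
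$$f_n(\lambda z)-O(x^{-\alpha-\delta/2})\le f(z)\le f_n(z/\lambda)+O(x^{-\alpha-\delta/2}).\tag{17}$$
In particular $f_n(z)\ge x^{-\alpha-o(1)}$. It suffices to prove
$$f_n(tz)/f_n(z)\to t^{-\alpha}\quad\text{for all }t>1\text{ close to }1.\tag{18}$$
Indeed, (18) then extends to all $t>0$ by iteration, and (17) gives $f(tx)/f_n(x)\to t^{-\alpha}$.

Let $\mu$ be the law of $A$. A subscript $t$ denotes the image of a measure under $M\mapsto tM$. Let $\nu$ be the restriction of $\mu\wedge\mu_{1/t}$ to the set of $M\ne0$ with $\lfloor\log_t\|M\|\rfloor$ even. Then
$$\mu=\nu+\nu_t+\mu',\qquad0\le\mu'\le\mu.$$
By hypothesis $\mu'(M\ne0)\to0$ as $t\downarrow1$, and so $\int\|M\|^\alpha d\mu'\to0$.

This decomposition lets us realize $\Pi_n$ as $t^K\Pi_n'$. Here $N$ is the number of factors drawn from $\nu+\nu_t$, and given $(N,\Pi_n')$ the variable $K$ is binomial with parameters $N$ and $\frac12$. For $t$ close to $1$,
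$$E[\|\Pi_n\|^\alpha;N<n/2]\le(2E\|A\|^\alpha)^n\Big(\int\|M\|^\alpha d\mu'\Big)^{n/2}\le2^{-n}.$$

Weighting by $t^{\alpha K}$ changes the binomial parameter to $p=t^\alpha/(1+t^\alpha)$. For small $\varepsilon>0$ let
$$\mathcal B=\{N<n/2\}\cup\{|K-pN|>\varepsilon N\}.$$
By Hoeffding's inequality and $\kappa(\alpha)=1$,
$$E[\|\Pi_n\|^\alpha;\mathcal B]\le2^{-n}+2e^{-\varepsilon^2n}E\|\Pi_n\|^\alpha=O(x^{-\eta})$$
for some $\eta>0$. Markov's inequality with an exponent $r<\alpha$ close to $\alpha$ gives, for some $\eta'>0$,
$$P(|u\Pi_nX^{(n)}|>z,\ \mathcal B)\le Cx^{-r-\eta r/\alpha}=O(x^{-\alpha-\eta'}).$$

Put $Z=|u\Pi_n'X^{(n)}|$. For $0\le k<N$,
$$P(t^KZ>tz,\ K=k+1\mid N,Z)=\frac{N-k}{k+1}\,P(t^KZ>z,\ K=k\mid N,Z).$$
Sum over $|k-pN|\le\varepsilon N+1$ and integrate over $\{N\ge n/2\}$. In this range $(N-k)/(k+1)=t^{-\alpha}+O(\varepsilon)$ for large $x$. The terms omitted on either side lie in $\mathcal B$. Hence
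$$f_n(tz)=(t^{-\alpha}+O(\varepsilon))f_n(z)+O(x^{-\alpha-\eta'}).$$
Let $x\to\infty$ and then $\varepsilon\to0$. This proves (18). ∎

*Proof of the BEKK-ARCH corollary.* By [14, §2], the process can be written as
$$X_n=\sum_{i=1}^q\Big(\sum_j\xi_{ijn}D_{ij}\Big)X_{n-i}+B_n.$$
Here the $D_{ij}$ are fixed matrices, the $\xi_{ijn}$ are standard normal, the $B_n$ are nondegenerate Gaussian, and all are independent. Stacking $q$ consecutive values gives an affine recursion. Its stationary law is symmetric and is not concentrated on a hyperplane.

Multiplying the $\xi_{ijn}$ with $1\le n\le i$ by $t$ multiplies the $q$-step matrix by $t$. So the total variation condition holds. It persists in the minimal quotient attached to a given coordinate.

For that quotient, $\kappa$ is finite and log-convex on $(0,\infty)$. It is below $1$ near $0$, because the Lyapunov exponent is negative. If $\kappa<1$ everywhere, the coordinate has all moments. Otherwise Theorem 3 applies. ∎
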